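\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\ee}{\mathsf{e}}

\begin{document}

\title[Hydrodynamics of box-ball systems]
{Generalized Hydrodynamics of the Box-Ball Systems of Type $A_{n}^{(1)}$ from the Rigged Configuration Bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the generalized hydrodynamic limit for box-ball systems with any number of colors and any Kirillov--Reshetikhin crystals of type $A_{n}^{(1)}$ as boxes and carriers. No bound on the soliton sizes and no smoothness of the data are assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rigged configurations first appeared in the work of Kerov, Kirillov, and Reshetikhin on the Bethe ansatz~\cite{KKR86}.
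They correspond bijectively to highest weight paths, that is, to highest weight elements in tensor products of Kirillov--Reshetikhin (KR) crystals.
The bijection has been constructed for all paths of type $A_{n}^{(1)}$~\cite{KSS02}, for all nonexceptional types~\cite{OSS18}, and in some exceptional cases, including the adjoint crystal of type $G_{2}^{(1)}$~\cite{Hir21}.
It is built from a step $\delta$ which deletes a letter at one end of the path and shortens a few strings.
Hiroshima's proof in~\cite{Hir21}, following~\cite{OSS03}, rests on two features of this step.
First, $\delta$ touches only strings whose riggings are at or just below the vacancy number.
Second, the energy of the path can be read from the column lengths of the configuration.
We apply these two features to a problem in statistical mechanics.

The box-ball system~\cite{TS90} is a cellular automaton whose states decompose into solitons.
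Its versions with $n$ colors are defined by the combinatorial $R$-matrices of type $A_{n}^{(1)}$~\cite{FOY00,HHI+01}, and the bijection turns their time evolution into a linear motion of the riggings~\cite{KOS+06}.
Generalized hydrodynamics~\cite{BCDF16,CDY16} predicts the behavior of an integrable system when space and time are scaled by the same large factor: each kind of soliton obeys a conservation law, with a velocity determined by the local densities of all kinds.
Kuniba, Misguich, and Pasquier worked out this prediction for box-ball systems with one color~\cite{KMP20} and with several colors~\cite{KMP21}, and tested it numerically.
On the rigorous side, Ferrari, Nguyen, Rolla, and Wang~\cite{FNRW21} found the velocities in stationary states, and Croydon and Sasada~\cite{CS21} proved the hydrodynamic limit when finitely many soliton sizes are present.
Both works concern one color, boxes of capacity one, and a carrier of infinite capacity.
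To our knowledge the limit has remained unproved for two or more colors.
In that case the equations involve the strings of all $n$ partitions of the configuration.
Those beyond the first partition are not groups of balls and have no evident position.

We prove the limit for every $n$ and for arbitrary KR crystals as boxes and carriers (Theorem~\ref{th:main}).
This covers the usual multicolor system and the complete box-ball system of~\cite{KMP21}.
The theorem is deterministic, and it allows infinitely many soliton sizes, discontinuous densities, and vanishing hole densities.
We also give an error estimate, which is independent of the size of the system when the soliton sizes are bounded (Theorem~\ref{th:error}).
For independent random data we deduce a law of large numbers, the solution of the domain wall problem, and a large deviation principle.

The main point is that the pair (number of strings, vacancy number), computed on any initial segment of a path, stays at a bounded distance from the graph of the riggings of the whole path.
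For one color, a relation between riggings and positions was established in~\cite{MSSS24}.
The remaining steps use known ideas.
Vacancy numbers play the role of the linearizing coordinates of~\cite{DSY18,CS21}, and the resulting equation is of the kind studied in~\cite{HD24}.
The convex functional which solves it is a continuous version of the one defining the ultradiscrete tau function of~\cite{KSY07}.

Section~2 recalls KR crystals and defines the system.
Section~3 introduces rigged configurations and the hydrodynamic equation, and states the theorems.
The step $\delta$ is described in Section~4, and the theorems are proved in Section~5.
Section~6 treats random data.

\section{KR Crystals of Type $A_{n}^{(1)}$ and the Box-Ball System}

\subsection{KR crystal}
Fix $n\geq 1$ and let $(C_{ab})$ be the Cartan matrix of type $A_{n}$.
Put $\mathcal{H}=\{1,\ldots,n\}\times\mathbb{Z}_{>0}$.
Throughout, $\alpha=(a,i)$ and $\beta=(b,j)$ denote elements of $\mathcal{H}$.

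For $(r,s)\in\mathcal{H}$, the KR crystal $B^{r,s}$ consists of the semistandard tableaux with $r$ rows, $s$ columns, and letters in $\{1,\ldots,n+1\}$.
We use only its classical crystal structure, for which it is connected, with highest weight element $u^{r,s}$.
A \emph{path} is an element of a finite tensor product of KR crystals.
We use Kashiwara's convention, which is the mirror image of that in~\cite{Hir21}.
Thus $y\otimes v$ is highest if and only if $y$ is highest and $\varepsilon_{k}(v)\leq\varphi_{k}(y)$ for $1\leq k\leq n$.
We call $y$ a \emph{prefix} of $y\otimes v$, and write $\bar{y}$ for the highest element in the connected component of $y$.

The combinatorial $R$-matrix is the unique crystal isomorphism
\[
R:B^{r,s}\otimes B^{r',s'}\rightarrow B^{r',s'}\otimes B^{r,s}.
\]
We write $y\simeq y'$ if $y'$ is obtained from $y$ by applying $R$ repeatedly to adjacent factors.
The \emph{local energy} $H(c\otimes c')$ is the number of cells below row $\max(r,r')$ in the partition labeling the component of $c\otimes c'$ (see~\cite{Shi02}).
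It is constant on components, it satisfies $0\leq H\leq rs$, and
\begin{equation}\label{eq:vac}
R(u^{r,s}\otimes u^{r',s'})=u^{r',s'}\otimes u^{r,s},\qquad H(u^{r,s}\otimes u^{r',s'})=0.
\end{equation}

Let $v=v_{1}\otimes\cdots\otimes v_{L}$ be a path and let $c=c_{0}\in B^{a,i}$.
Define $c_{k}$ by $R(c_{k-1}\otimes v_{k})=v_{k}'\otimes c_{k}$, and put
\[
E(c;v)=\sum_{k=1}^{L}H(c_{k-1}\otimes v_{k}),\qquad E_{\alpha}(v)=E(u^{a,i};v).
\]
The $E_{\alpha}$ are the \emph{energies} of $v$.
Since $R$ is a crystal isomorphism, $E(c;v)$ depends only on the component of $c\otimes v$.

\subsection{Box-ball system}
Fix a tensor product $B$ of KR crystals, whose elements are the states of a box, and a KR crystal $B^{r,l}$, whose elements are the states of a carrier.
An \emph{input} of size $N$ consists of initial boxes $\eta_{1}(0),\ldots,\eta_{N}(0)\in B$ and incoming carriers $c_{1}(0),\ldots,c_{N}(0)\in B^{r,l}$.
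The system evolves by
\[
R\bigl(c_{t}(x-1)\otimes\eta_{x}(t-1)\bigr)=\eta_{x}(t)\otimes c_{t}(x)\qquad(1\leq x,t\leq N),
\]
where $R$ moves the carrier through all the factors of $B$.

For $B=B^{1,1}$, $r=1$, and empty incoming carriers $c_{t}(0)=u^{1,l}$, this is the usual system with $n$ colors, the letter $1$ being an empty box.
Infinite capacity is obtained by taking $l\geq N$.
The complete box-ball system of~\cite{KMP21} has $B=B^{1,1}\otimes\cdots\otimes B^{n,1}$.

To a lattice point $(x,t)$ with $0\leq x,t\leq N$ we attach the path
\[
y(x,t)=c_{N}(0)\otimes\cdots\otimes c_{t+1}(0)\otimes\eta_{1}(t)\otimes\cdots\otimes\eta_{x}(t).
\]
We identify the input with $y(N,0)$.
By construction,
\begin{equation}\label{eq:step}
y(x+1,t)=y(x,t)\otimes\eta_{x+1}(t),\qquad y(x,t-1)\simeq y(x,t)\otimes c_{t}(x).
\end{equation}
Hence, for every $(x,t)$, there is a path $v$ with $y(N,0)\simeq y(x,t)\otimes v$.

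\section{Rigged Configuration and the Hydrodynamic Equation}

\subsection{Rigged configuration}
For a real sequence $m=(m_{\alpha})_{\alpha\in\mathcal{H}}$ put
\begin{gather*}
(Gm)_{\alpha}=\sum_{\beta}C_{ab}\min(i,j)\,m_{\beta},\qquad
|m|_{K}=\sum_{a}\sum_{i>K}i\,|m_{(a,i)}|,\qquad |m|=|m|_{0},\\
\|m\|^{2}=\sum_{a}\sum_{k\geq 1}\Bigl(\sum_{i\geq k}m_{(a,i)}\Bigr)^{2}.
\end{gather*}
Let $\mathcal{M}$ be the set of nonnegative sequences with $|m|<\infty$.
For a path $y$ with factors in $B^{r_{1},s_{1}},B^{r_{2},s_{2}},\ldots$, put
\[
w_{\alpha}(y)=\sum_{k}\delta_{a,r_{k}}\min(i,s_{k}).
\]

A \emph{configuration} is an integer sequence $m\in\mathcal{M}$.
We view it as a tuple $\nu$ of partitions $\nu^{(a)}$, where $\nu^{(a)}$ has $m_{\alpha}$ rows of length $i$.
These rows are the \emph{strings of type $\alpha$}.
For a given tensor product, the \emph{vacancy numbers} are $p=w-Gm$.
A \emph{rigged configuration} is a configuration with all $p_{\alpha}\geq 0$, in which each string of type $\alpha$ carries an integer \emph{rigging} in $[0,p_{\alpha}]$.
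Strings of the same type are unordered.
A string is \emph{singular} if its rigging equals $p_{\alpha}$.

The bijection of~\cite{KSS02} assigns a rigged configuration to each highest path.
We use its recursive description, recalled in Section~4, and the following known properties.
A formulation in terms of crystals is given in~\cite{Sch07}.

\begin{description}
\item[(P1)] If $y\simeq y'$ are highest, then they have the same rigged configuration~\cite{KSS02}.
\item[(P2)] If $y$ is highest with configuration $m$, then $E_{\alpha}(y)=\sum_{j}\min(i,j)\,m_{(a,j)}$~\cite{Sak09}.
\item[(P3)] Let $\star$ be the Lusztig involution of each factor, extended by $(y\otimes v)^{\star}=v^{\star}\otimes y^{\star}$. For every path $y$, the highest paths $\bar{y}$ and $\overline{y^{\star}}$ have the same configuration. This is part of the evacuation theorem of~\cite{KSS02}.
\end{description}
Moreover, the size of $\nu^{(a)}$ is the total number $D_{a}(y)$ of letters greater than $a$ in the first $a$ rows of the factors of $y$.

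We extend the notation to an arbitrary path $y$.
Choose $S\geq\max_{k}\varepsilon_{k}(y)$ and put $U_{S}=u^{1,S}\otimes\cdots\otimes u^{n,S}$, with $U_{0}$ empty.
Then $U_{S}\otimes y$ is highest.
Let $m(y)$, or $\nu(y)$, be its configuration, and put $p(y)=w(y)-Gm(y)$.
By Eq.~\eqref{eq:vac}, $U_{S}\otimes y$ and $y$ have the same energies.
So \textbf{(P2)} holds for all paths, and, with $E_{(a,0)}=0$,
\begin{equation}\label{eq:mp}
m_{\alpha}=2E_{(a,i)}-E_{(a,i-1)}-E_{(a,i+1)},\qquad
p_{\alpha}=w_{\alpha}-\sum_{b}C_{ab}E_{(b,i)}.
\end{equation}
These quantities are independent of $S$ and invariant under $\simeq$.
The vacancy numbers of $U_{S}\otimes y$ are $p_{\alpha}(y)+\min(i,S)$.
Accordingly, having fixed $S$, we define the \emph{riggings of $y$} by subtracting $\min(i,S)$ from those of $U_{S}\otimes y$.

\subsection{The hydrodynamic equation}
Let $\mathcal{R}=[0,1]^{2}$, and let $\mathcal{L}$ be the union of its sides $x=0$ and $t=0$.
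Allow $l=\infty$, and put
\[
\ell_{\alpha}=w_{\alpha}(\eta)\quad(\eta\in B),\qquad
\kappa_{\alpha}=\delta_{a,r}\min(i,l),\qquad
\ww(x,t)=x\ell+(1-t)\kappa.
\]
An \emph{admissible solution} is a map $\mm:\mathcal{R}\rightarrow\mathcal{M}$ with $\mm(0,1)=0$ such that, with $\pp=\ww-G\mm$, the following hold for every $\alpha$.

\begin{description}
\item[(H1)] $\mm_{\alpha}$ and $\pp_{\alpha}$ are Lipschitz, nondecreasing in $x$, and nonincreasing in $t$.
\item[(H2)] The densities $\rho=\partial_{x}\mm$, $\sigma=\partial_{x}\pp$ and the currents $\phi=-\partial_{t}\mm$, $\psi=-\partial_{t}\pp$ satisfy $\rho_{\alpha}\psi_{\alpha}=\phi_{\alpha}\sigma_{\alpha}$ almost everywhere.
\end{description}

Condition \textbf{(H1)} says that strings and holes have bounded nonnegative densities and currents.
Series of monotone functions can be differentiated termwise almost everywhere, so $\sigma=\ell-G\rho$ and $\psi=\kappa-G\phi$.
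Where the currents have the form $\phi_{\beta}=\rho_{\beta}v_{\beta}$ and $\rho_{\alpha}>0$, we thus obtain the usual equations of generalized hydrodynamics,
\[
\partial_{t}\rho_{\alpha}+\partial_{x}(\rho_{\alpha}v_{\alpha})=0,\qquad
\ell_{\alpha}v_{\alpha}=\kappa_{\alpha}+\sum_{\beta}C_{ab}\min(i,j)\,\rho_{\beta}(v_{\alpha}-v_{\beta}).
\]
For the complete box-ball system $\ell_{\alpha}=1$, and these are the equations of~\cite{KMP21}.

\begin{ex}
Let $n=2$, $B=B^{1,1}$, and $r=1$, and suppose that all strings of $\nu^{(2)}$ have length one.
Then \textbf{(H2)} for $\alpha=(2,1)$ reads
\[
\rho_{\alpha}\sum_{j}\phi_{(1,j)}=\phi_{\alpha}\sum_{j}\rho_{(1,j)}.
\]
So these strings, which record the colors, move with the mean velocity of the solitons.
\end{ex}

The equation is solved by a convex minimization.
A \emph{rigging profile} is a family $J$ of nondecreasing functions $J_{\alpha}:(0,M_{\alpha}]\rightarrow\mathbb{R}$ such that $M\in\mathcal{M}$ and the functions $J_{\alpha}/i$ are uniformly bounded.
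For a sequence $w$ with $w_{\alpha}/i$ bounded, define
\[
\tau_{J,w}(m)=\frac{1}{2}\sum_{\alpha}m_{\alpha}(Gm)_{\alpha}
+\sum_{\alpha}\int_{0}^{m_{\alpha}}\bigl(J_{\alpha}(s)-w_{\alpha}\bigr)\,ds
\qquad(0\leq m_{\alpha}\leq M_{\alpha}).
\]
We shall see that $\tau_{J,w}$ has a unique minimizer $m^{*}(J,w)$.

The \emph{profile of a path} $y$ has $M=m(y)$, and $J_{\alpha}(s)$ is the $\lceil s\rceil$-th smallest rigging of type $\alpha$.
The \emph{profile of an admissible solution} depends only on its values on $\mathcal{L}$.
It has $M=\mm(1,0)$ and
\[
J_{\alpha}(s)=\min\{\pp_{\alpha}(z)\mid z\in\mathcal{L},\ \mm_{\alpha}(z)=s\}.
\]
This is a rigging profile, since $0\leq J_{\alpha}\leq\ell_{\alpha}+\kappa_{\alpha}+2|M|$.

For an input of size $N$ and a function $F$ of paths, let $F^{N}$ be the function on $\mathcal{R}$ given by
\[
F^{N}(x/N,t/N)=F(y(x,t))/N
\]
and bilinear interpolation.
We can now state the results.

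\begin{thm}\label{th:main}
Fix $B$ and $r$, and let the capacities $l_{N}$ either be equal to $l<\infty$ or tend to $l=\infty$.
Let $y_{N}$ be inputs of size $N$ with $|m(y_{N})|=O(N)$.
Suppose that every $m_{\alpha}^{N}$ converges pointwise on $\mathcal{L}$.
\begin{itemize}
\item[(1)] There is exactly one admissible solution $\mm$ with the limiting values on $\mathcal{L}$, and $m_{\alpha}^{N}\rightarrow\mm_{\alpha}$ uniformly on $\mathcal{R}$ for every $\alpha$.
\item[(2)] If $J$ is its profile, then $\mm(z)=m^{*}(J,\ww(z))$ for all $z\in\mathcal{R}$.
\item[(3)] If $\lim_{K}\limsup_{N}|m(y_{N})|_{K}/N=0$, then the color profiles converge as well: $D_{a}^{N}\rightarrow\sum_{i}i\,\mm_{(a,i)}$ uniformly on $\mathcal{R}$.
\end{itemize}
\end{thm}

Since $|m(y)|=\sum_{a}D_{a}(y)$, the condition $|m(y_{N})|=O(N)$ is automatic if $l<\infty$ or if the incoming carriers are empty.

\begin{thm}\label{th:error}
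There is a constant $\gamma$, depending only on $n$, with the following property.
If $y$ is an input with profile $J$, then for every lattice point $z$ and every integer $K\geq 1$,
\[
\bigl\|m(y(z))-m^{*}\bigl(J,w(y(z))\bigr)\bigr\|\leq\gamma\bigl(K^{5/2}+K^{-1/2}|m(y)|_{K}\bigr).
\]
\end{thm}

If no string of $y$ is longer than $K$, the error is at most $\gamma K^{5/2}$ at all positions and times.
In general, taking $K$ near $|m(y)|^{1/3}$ gives an error $O(|m(y)|^{5/6})$.

\section{The Box Removal}

The following two steps reduce any highest path to the empty path, through highest paths.
Each is listed with its effect on the rigged configuration~\cite{KSS02,Sch07}.

\begin{description}
\item[(BR-1)] Splitting.
Suppose that the last factor lies in $B^{r',s}$ with $s\geq 2$.
Detach its leftmost column and make it a new last factor.
The strings and their riggings do not change.

\item[(BR-2)] The step $\delta$.
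Suppose that the last factor is a column of height $r'$ with bottom letter $k$.
Delete this letter.
For $a=r',\ldots,k-1$ in turn, select in $\nu^{(a)}$ a shortest singular string among those not shorter than the previously selected one.
Remove one box from each selected string.
Discard the strings which become empty, and make the other shortened strings singular for the new vacancy numbers.
All other riggings are kept.
\end{description}

\begin{ex}
Let $n=1$ and $y=1\otimes 1\otimes 2\otimes 2\otimes 1\otimes 2$.
This path has a string of length $2$ with rigging $0$ and a string of length $1$ with rigging $2$.
For $\alpha=(1,1)$, its prefixes give the following values.
\begin{center}
\begin{tabular}{c|cccccc}
length of the prefix & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ \\ \hline
$m_{\alpha}$ & $0$ & $0$ & $1$ & $0$ & $0$ & $1$ \\
$p_{\alpha}$ & $1$ & $2$ & $1$ & $2$ & $3$ & $2$
\end{tabular}
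\end{center}
Neither row is monotone.
However, every point $(m_{\alpha},p_{\alpha})$ is within distance one of the staircase which passes from $m=0$ to $m=1$ at the height $2$ of the rigging.
\end{ex}

\begin{lem}\label{lem:remove}
Let $y\otimes v$ be highest.
Then $\nu^{(a)}(y)$ and $\nu^{(a)}(\bar{v})$ are contained in $\nu^{(a)}(y\otimes v)$.
The number of boxes of $\nu^{(a)}(y\otimes v)$ outside $\nu^{(a)}(\bar{v})$ is at most the number of letters of $y$.
\end{lem}

\begin{proof}
The two steps lead from $y\otimes v$ to $y$.
They add no boxes, and they remove at most one box from $\nu^{(a)}$ for each letter of $v$.
This gives the first containment.
The highest element in the component of $v^{\star}\otimes y^{\star}$ has the form $\overline{v^{\star}}\otimes y'$, where $y'$ has as many letters as $y$.
Apply the same observation to this path, and use \textbf{(P3)} for $y\otimes v$ and for $v$.
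\end{proof}

Applying the lemma after prefixing $U_{S}$, and using \textbf{(P1)}, we get
\begin{equation}\label{eq:tail}
|m(y')|_{K}\leq|m(y)|_{K}\qquad\text{whenever }y\simeq y'\otimes v.
\end{equation}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:error}}

For a rigging profile $J$, define the completed graphs
\[
\Gamma_{\alpha}=\{(s,p)\in[0,M_{\alpha}]\times\mathbb{R}\mid J_{\alpha}(s-)\leq p\leq J_{\alpha}(s+)\},
\]
where $J_{\alpha}(0-)=-\infty$ and $J_{\alpha}(M_{\alpha}+)=+\infty$.
Any two points of $\Gamma_{\alpha}$ satisfy
\begin{equation}\label{eq:mono}
(s-s')(p-p')\geq 0.
\end{equation}
Distances in the plane are taken in the maximum norm.
The theorems will follow from five statements.

\begin{itemize}
\item[(I)] For all paths $y$ and $v$,
\[
m_{\alpha}(y\otimes v)\geq m_{\alpha}(y)-2ni,\qquad p_{\alpha}(y\otimes v)\geq p_{\alpha}(y)-2ni.
\]
\item[(II)] If $y$ has profile $J$ and $y\simeq y'\otimes v$, then $(m_{\alpha}(y'),p_{\alpha}(y'))$ is within distance $2ni$ of $\Gamma_{\alpha}$.
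\item[(III)] $\tau_{J,w}$ has a unique minimizer $m^{*}$.
If $m\in\mathcal{M}$ and $(m_{\alpha},w_{\alpha}-(Gm)_{\alpha})$ is within distance $\theta_{i}$ of $\Gamma_{\alpha}$ for all $\alpha$, then for all $K\geq 1$,
\[
\|m-m^{*}\|\leq\gamma'\Bigl(\sum_{i\leq K}\sqrt{i}\,\theta_{i}+K^{-1/2}\bigl(|m|_{K}+|M|_{K}\bigr)\Bigr),
\]
where $\gamma'$ depends only on $n$.
In particular, $m=m^{*}$ if all $\theta_{i}=0$.
\item[(IV)] If $\mm$ is an admissible solution with profile $J$, then $(\mm_{\alpha}(z),\pp_{\alpha}(z))\in\Gamma_{\alpha}$ for all $z\in\mathcal{R}$.
\item[(V)] Let $l_{N}$ be as in Theorem~\ref{th:main}, and let $|m(y_{N})|=O(N)$.
Every subsequence of $m^{N}$ has a further subsequence which converges, uniformly for each $\alpha$, to an admissible solution.
\end{itemize}

Statements (I) and (II) are the combinatorial part of the argument.
Statements (III) and (IV) give uniqueness, and (V) gives existence.
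We first show that energies are additive up to a bounded error.

\begin{lem}\label{lem:add}
For all paths $y$ and $v$,
\[
0\leq E_{\alpha}(y\otimes v)-E_{\alpha}(y)-E_{\alpha}(\bar{v})\leq ni.
\]
\end{lem}

\begin{proof}
By definition, $E_{\alpha}(y\otimes v)-E_{\alpha}(y)=E(c;v)$ for some $c\in B^{a,i}$.
The highest element in the component of $c\otimes v$ is $u^{a,i}\otimes v'$ for some $v'$ with $\overline{v'}=\bar{v}$.
By Eq.~\eqref{eq:vac},
\[
E(c;v)=E(u^{a,i};v')=E_{\alpha}(u^{a,i}\otimes v').
\]
By \textbf{(P2)}, this is the number of boxes in the first $i$ columns of $\nu^{(a)}(u^{a,i}\otimes v')$.
By Lemma~\ref{lem:remove}, this partition is obtained from $\nu^{(a)}(\bar{v})$ by adding at most $ai$ boxes.
Another use of \textbf{(P2)} finishes the proof.
\end{proof}

In particular, $m_{\alpha}(y(x',t))-m_{\alpha}(y(x,t))$ counts the strings of the segment $\eta_{x+1}(t)\otimes\cdots\otimes\eta_{x'}(t)$, up to an error depending only on $n$ and $i$.
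So $\rho_{\alpha}$ is indeed a local density.

\begin{proof}[Proof of (I)]
Substitute Lemma~\ref{lem:add} in Eq.~\eqref{eq:mp}.
Since $w$ is additive, we obtain
\begin{align*}
m_{\alpha}(y\otimes v)&\geq m_{\alpha}(y)+m_{\alpha}(\bar{v})-n(i-1)-n(i+1),\\
p_{\alpha}(y\otimes v)&\geq p_{\alpha}(y)+p_{\alpha}(\bar{v})-2ni.
\end{align*}
As $\bar{v}$ is highest, $m_{\alpha}(\bar{v})$ and $p_{\alpha}(\bar{v})$ are nonnegative.
\end{proof}

\begin{proof}[Proof of (II)]
Prefixing $U_{S}$ shifts riggings and vacancy numbers by the same amount.
By this and \textbf{(P1)}, we may assume that $y=y'\otimes v$ and that $y$ is highest.
Put
\[
h=2ni,\qquad m=m_{\alpha}(y'),\qquad p=p_{\alpha}(y').
\]
Let $J_{1}\leq\cdots\leq J_{M}$ be the riggings of type $\alpha$ of $y$, and set $J_{0}=-\infty$ and $J_{M+1}=+\infty$.

Pass from $y$ to $y'$ by \textbf{(BR-1)} and \textbf{(BR-2)}, and keep the riggings of type $\alpha$ in a nondecreasing list.
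A string leaves the list only if it is singular before the step, and enters it only if it is singular after the step.
A singular string has the largest rigging of its type, and at most one string of $\nu^{(a)}$ is selected in each step.
Thus each step leaves the list unchanged, deletes its last entry, or appends an entry.
Every intermediate path has $y'$ as a prefix.
By (I), the list therefore always has length at least $m-h$, and the vacancy number is always at least $p-h$.

Put $k_{0}=\max(m-h,0)$ and $k_{1}=\min(m,M)$, so that $k_{0}\leq k_{1}$.
The first $k_{0}$ entries are never deleted, so they are riggings of $y'$.
Hence $J_{k_{0}}\leq p$.

Suppose that $m<M$, and consider the first step after which the list has length $m$.
The first $m+1$ entries are untouched until then, so this step deletes $J_{m+1}$.
The string is singular at that moment, and hence $J_{m+1}\geq p-h$.
If $m\geq M$, then $J_{k_{1}+1}=+\infty$.
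In both cases,
\[
J_{k_{0}}\leq p\leq J_{k_{1}+1}+h.
\]
The part of $\Gamma_{\alpha}$ over $[k_{0},k_{1}]\subset[m-h,m]$ contains a point at every real height between $J_{k_{0}}$ and $J_{k_{1}+1}$.
One of these points is within distance $h$ of $(m,p)$.
\end{proof}

\begin{proof}[Proof of (III)]
Since $|M|<\infty$, the series defining $\tau_{J,w}$ converge uniformly on the compact set $\prod_{\alpha}[0,M_{\alpha}]$.
So a minimizer $m^{*}$ exists.
The one-sided derivatives in the coordinate $\alpha$ show that
\[
\bigl(m_{\alpha}^{*},\,w_{\alpha}-(Gm^{*})_{\alpha}\bigr)\in\Gamma_{\alpha}.
\]

Put $d=m-m^{*}$ and $q_{a,k}=\sum_{i\geq k}d_{(a,i)}$.
Then
\[
d_{\alpha}=q_{a,i}-q_{a,i+1},\qquad (Gd)_{\alpha}=\sum_{b}C_{ab}\sum_{k\leq i}q_{b,k},
\]
so that $|d_{\alpha}|\leq 2\|d\|$ and $|(Gd)_{\alpha}|\leq 4\sqrt{i}\,\|d\|$.
If $\lambda>0$ is the least eigenvalue of the Cartan matrix, then
\begin{equation}\label{eq:coercive}
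\sum_{\alpha}d_{\alpha}(Gd)_{\alpha}=\sum_{k}\sum_{a,b}C_{ab}\,q_{a,k}\,q_{b,k}\geq\lambda\|d\|^{2}.
\end{equation}
All these sums converge absolutely, because $|d|<\infty$.

By Eq.~\eqref{eq:mono}, there are $\epsilon,\epsilon'\in[-\theta_{i},\theta_{i}]$ such that $(d_{\alpha}+\epsilon)(\epsilon'-(Gd)_{\alpha})\geq 0$.
Therefore
\[
d_{\alpha}(Gd)_{\alpha}\leq 6\sqrt{i}\,\theta_{i}\|d\|+\theta_{i}^{2}.
\]
We use this bound for $i\leq K$.
For $i>K$ we use $d_{\alpha}(Gd)_{\alpha}\leq 4K^{-1/2}\,i\,|d_{\alpha}|\,\|d\|$.
With $\Theta=\sum_{i\leq K}\sqrt{i}\,\theta_{i}$, Eq.~\eqref{eq:coercive} gives
\[
\lambda\|d\|^{2}\leq\bigl(6n\Theta+4K^{-1/2}(|m|_{K}+|M|_{K})\bigr)\|d\|+n\Theta^{2},
\]
and the estimate follows.
If all $\theta_{i}=0$, letting $K\rightarrow\infty$ gives $d=0$.
This applies to any second minimizer, so the minimizer is unique.
\end{proof}

\begin{proof}[Proof of (IV)]
For $z\in\mathcal{L}$ the claim follows from the definition of $J$, since $\mm_{\alpha}$ and $\pp_{\alpha}$ are both nondecreasing along $\mathcal{L}$ from $(0,1)$ to $(1,0)$.

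Let $z=(x,t)$ with $x,t>0$, and let $Q=[0,x]\times[0,t]$.
Put $f=\pp_{\alpha}+\mm_{\alpha}$ and $g=\pp_{\alpha}-\mm_{\alpha}$.
The boundary of $Q$ consists of two arcs from $(0,t)$ to $(x,0)$.
The first lies in $\mathcal{L}$, and the second passes through $z$.
By \textbf{(H1)}, increments along either arc satisfy $|\Delta g|\leq\Delta f$.
Hence $g=g_{1}(f)$ on the first arc and $g=g_{2}(f)$ on the second, where $g_{1}$ and $g_{2}$ are Lipschitz functions on $[f(0,t),f(x,0)]$.

By \textbf{(H2)}, $dg\wedge df=0$ almost everywhere.
Green's formula holds for Lipschitz functions, by mollification.
For every smooth $\chi$ it gives
\[
\int\chi(s)\bigl(g_{1}(s)-g_{2}(s)\bigr)\,ds
=\oint_{\partial Q}\chi(f)\,g\,df=\int_{Q}\chi(f)\,dg\wedge df=0.
\]
Thus $g_{1}=g_{2}$, and the two arcs have the same image under $(\mm_{\alpha},\pp_{\alpha})$.
\end{proof}

\begin{proof}[Proof of (V)]
By Eq.~\eqref{eq:step} and the bound on $H$, the functions $E_{\alpha}^{N}$ have a Lipschitz constant depending only on $\alpha$ and $B$.
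They vanish at $(0,1)$.
By the Arzel\`a--Ascoli theorem and a diagonal argument, we may pass to a subsequence along which each of them converges uniformly.
By Eq.~\eqref{eq:mp}, $m_{\alpha}^{N}$ and $p_{\alpha}^{N}$ then converge uniformly to Lipschitz functions $\mm_{\alpha}$ and $\pp_{\alpha}$.

Choose $V$ with $|m(y_{N})|\leq VN$.
By Eq.~\eqref{eq:tail}, $|m^{N}(z)|\leq V$ for all $z$, so $\mm(z)\in\mathcal{M}$.
Moreover,
\[
\sum_{j>K}\min(i,j)\,m_{(b,j)}^{N}(z)\leq iV/K.
\]
We may therefore pass to the limit in $Gm^{N}$, which gives $\pp=\ww-G\mm$.
The monotonicity in \textbf{(H1)} follows from (I) and Eq.~\eqref{eq:step}.

By (II), the points $(m_{\alpha},p_{\alpha})$ attached to all lattice points lie within distance $2ni$ of a single completed graph.
Dividing by $N$ and using Eq.~\eqref{eq:mono}, we obtain
\[
\bigl(\mm_{\alpha}(z)-\mm_{\alpha}(z')\bigr)\bigl(\pp_{\alpha}(z)-\pp_{\alpha}(z')\bigr)\geq 0\qquad(z,z'\in\mathcal{R}).
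\]
At a point where both functions are differentiable, the linear forms $d\mm_{\alpha}$ and $d\pp_{\alpha}$ thus have a nonnegative product in every direction.
Two such forms on $\mathbb{R}^{2}$ are linearly dependent.
This is \textbf{(H2)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:error}]
By (II), we can apply (III) to $m=m(y(z))$ with $\theta_{i}=2ni$.
We have $\sum_{i\leq K}\sqrt{i}\,\theta_{i}\leq 2nK^{5/2}$, and Eq.~\eqref{eq:tail} gives $|m|_{K}\leq|M|_{K}=|m(y)|_{K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By (III) and (IV), every admissible solution satisfies $\mm(z)=m^{*}(J,\ww(z))$.
It is therefore determined by its values on $\mathcal{L}$.
By (V), limit points of $m^{N}$ exist and are admissible solutions.
They agree on $\mathcal{L}$, so they coincide.
This proves (1) and (2).

As in the proof of (V), $E_{(a,K)}^{N}$ converges uniformly to $\sum_{i}\min(i,K)\,\mm_{(a,i)}$.
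By \textbf{(P2)} and Eq.~\eqref{eq:tail},
\[
0\leq D_{a}^{N}-E_{(a,K)}^{N}\leq|m(y_{N})|_{K}/N.
\]
The corresponding difference for $\mm$ is at most $|\mm(1,0)|_{K}$.
Letting $K\rightarrow\infty$ proves (3).
\end{proof}

\section{Random Inputs}

We now verify the hypotheses of Theorem~\ref{th:main} for independent random data.
Cut a path $y$ into consecutive blocks $v_{1},\ldots,v_{k}$.
Lemma~\ref{lem:add} gives
\begin{equation}\label{eq:blocks}
0\leq E_{\alpha}(y)-\sum_{h=1}^{k}E_{\alpha}(\bar{v}_{h})\leq kni.
\end{equation}
Let $\mu$ be a probability measure on $B$, or on $B^{r,l}$ with $l<\infty$.
Let $v^{(L)}$ be a product of $L$ independent samples of $\mu$.
By Eq.~\eqref{eq:blocks}, the limit $\ee_{\alpha}(\mu)=\lim_{L}\mathbb{E}\,E_{\alpha}(v^{(L)})/L$ exists, and for every $L$,
\begin{equation}\label{eq:mean}
0\leq\ee_{\alpha}(\mu)-\frac{1}{L}\,\mathbb{E}\,E_{\alpha}\bigl(\overline{v^{(L)}}\bigr)\leq\frac{ni}{L}.
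\end{equation}
For Gibbs measures $\mu\propto\mathbf{z}^{\mathrm{wt}}$ on a KR crystal, these constants were computed in~\cite{KLO18}.
We call $\mu$ \emph{dominant} if the mean number of letters equal to $k$ is nonincreasing in $k$.

\begin{cor}\label{cor:lln}
Let the entries of the input be independent, and let $\eta_{x}(0)$ have law $\mu(x/N)$, where $\mu$ is piecewise continuous.
Suppose either that the incoming carriers are empty, or that $l<\infty$ and $c_{t}(0)$ has law $\mu'(t/N)$, where $\mu'$ is piecewise continuous.
Then Theorem~\ref{th:main} (1) and (2) hold almost surely.
The limiting energy has density $\ee_{\alpha}(\mu(x))$ on the side $t=0$.
Its current on the side $x=0$ is $0$ or $\ee_{\alpha}(\mu'(t))$, respectively.
If all the laws are dominant, then (3) also holds almost surely.
\end{cor}

\begin{proof}
Cut the boxes and the carriers into blocks of $L$ entries.
Empty incoming carriers contribute nothing, by Eq.~\eqref{eq:vac}.
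The other terms $E_{\alpha}(\bar{v}_{h})$ are independent and bounded.
By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely their partial sums differ from their means by $o(N)$.
The means, divided by $N$, converge to Riemann integrals.
By Eqs.~\eqref{eq:blocks} and~\eqref{eq:mean}, letting $L\rightarrow\infty$ gives the stated limits on $\mathcal{L}$.

Now let $\mu$ be a dominant law and let $v=v^{(L)}$.
By the tensor product rule, $\varepsilon_{k}(v)$ is at most a constant plus the largest excess of letters $k+1$ over letters $k$ in a prefix of $v$.
So $S=\max_{k}\varepsilon_{k}(v)$ has mean $o(L)$, by the law of large numbers.
Lemma~\ref{lem:remove}, applied to $U_{S}\otimes v$, gives $D_{a}(\bar{v})\geq D_{a}(v)-n^{2}S$.
For $K$ large in terms of $L$, we have $E_{(a,K)}(\bar{v})=D_{a}(\bar{v})$.
Together with Eq.~\eqref{eq:mean} and $E_{(a,K)}\leq D_{a}$, this shows that
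\[
\lim_{K\rightarrow\infty}\ee_{(a,K)}(\mu)=\mathbb{E}\,D_{a}(v^{(1)}).
\]
By the law of large numbers for $D_{a}$ and dominated convergence, almost surely
\[
\lim_{K}\lim_{N}\frac{D_{a}(y_{N})-E_{(a,K)}(y_{N})}{N}=0.
\]
Since $|m|_{2K}\leq 2\sum_{a}(D_{a}-E_{(a,K)})$, the hypothesis of (3) holds.
\end{proof}

For the rest of the section, let $l<\infty$ and let $\mu$ and $\mu'$ be constant.
This includes the domain wall problem.
Indeed, $R$ is a weight-preserving bijection, so it preserves products of Gibbs measures with the same $\mathbf{z}$.
A stationary region in such a state therefore sends independent Gibbs carriers into the region on its right.
Let $(\phi^{-},\psi^{-})$ be the constant currents on the side $x=0$, and let $(\rho^{+},\sigma^{+})$ be the constant densities on the side $t=0$.

\begin{cor}
The function $\mm-\mm(0,0)$ is homogeneous of degree one.
For each $\alpha$ there is $\xi_{\alpha}\in[0,\infty]$ such that, almost everywhere, $(\rho_{\alpha},\sigma_{\alpha})$ is a multiple of $(\phi_{\alpha}^{-},\psi_{\alpha}^{-})$ for $x/t<\xi_{\alpha}$ and a multiple of $(\rho_{\alpha}^{+},\sigma_{\alpha}^{+})$ for $x/t>\xi_{\alpha}$.
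\end{cor}

\begin{proof}
For $0<s\leq 1$, the map $z\mapsto s^{-1}(\mm(sz)-\mm(0,s))$ is an admissible solution with the same values on $\mathcal{L}$.
Homogeneity follows from uniqueness.
By the proof of (IV), $(\mm_{\alpha},\pp_{\alpha})$ takes its values in the image of $\mathcal{L}$, which consists of two segments with the stated directions.
Let $f=\mm_{\alpha}+\pp_{\alpha}$.
The value at $z$ lies on the first segment if $f(z)<f(0,0)$, and on the second otherwise.
By homogeneity and \textbf{(H1)}, the two regions are separated by a ray.
\end{proof}

Thus the ratio of strings to holes of each type changes across a single ray, as predicted in~\cite{KMP20,KMP21}.
Finally, we show that large deviations arise only from the input and then evolve by the hydrodynamic equation.
This is the basic postulate of ballistic macroscopic fluctuation theory~\cite{DPSY23}.
We use the topology of uniform convergence for each $\alpha$.

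\begin{cor}
The restrictions $m^{N}|_{\mathcal{L}}$ satisfy a large deviation principle with speed $N$ and a good rate function $I$.
The profiles $m^{N}$ satisfy one whose rate is $I(\mm|_{\mathcal{L}})$ if $\mm$ is an admissible solution, and $+\infty$ otherwise.
\end{cor}

\begin{proof}
By the Lipschitz bounds, all the processes below take values in compact metrizable spaces.
For finitely many $\alpha$ and a fixed block length, the scaled partial sums in Eq.~\eqref{eq:blocks} satisfy a large deviation principle by Mogulskii's theorem.
By Eq.~\eqref{eq:blocks}, they are exponentially good approximations of the $E_{\alpha}^{N}|_{\mathcal{L}}$ as the block length grows.
Passing to the projective limit and using Eq.~\eqref{eq:mp} gives the first assertion; see~\cite[Theorems 5.1.2, 4.2.16, and 4.6.1]{DZ98}.

Let $\mathcal{S}$ be the set of limit points of $m^{N}$ over all sequences of inputs.
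It is compact, and the distance from $m^{N}$ to $\mathcal{S}$ tends to zero uniformly in the input.
By (V) and uniqueness, $\mathcal{S}$ consists of admissible solutions, and restriction to $\mathcal{L}$ is a homeomorphism from $\mathcal{S}$ onto its image.
The rate $I$ is infinite outside this image.
Replacing $m^{N}$ by a nearest point of $\mathcal{S}$ gives an exponentially equivalent sequence.
The second assertion now follows from~\cite[Theorem 4.2.13]{DZ98}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDF16}
B. Bertini, M. Collura, J. De Nardis, and M. Fagotti,
Transport in out-of-equilibrium XXZ chains: exact profiles of charges and currents,
Phys. Rev. Lett. \textbf{117} 207201 (2016).

\bibitem{CDY16}
O. A. Castro-Alvaredo, B. Doyon, and T. Yoshimura,
Emergent hydrodynamics in integrable quantum systems out of equilibrium,
Phys. Rev. X \textbf{6} 041065 (2016).

\bibitem{CS21}
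D. A. Croydon and M. Sasada,
Generalized hydrodynamic limit for the box-ball system,
Comm. Math. Phys. \textbf{383} 427--463 (2021).

\bibitem{DZ98}
A. Dembo and O. Zeitouni,
``Large Deviations Techniques and Applications,''
Springer, second edition (1998).

\bibitem{DPSY23}
B. Doyon, G. Perfetto, T. Sasamoto, and T. Yoshimura,
Ballistic macroscopic fluctuation theory,
SciPost Phys. \textbf{15} 136 (2023).

\bibitem{DSY18}
B. Doyon, H. Spohn, and T. Yoshimura,
A geometric viewpoint on generalized hydrodynamics,
Nucl. Phys. B \textbf{926} 570--583 (2018).

\bibitem{FNRW21}
P. A. Ferrari, C. Nguyen, L. T. Rolla, and M. Wang,
Soliton decomposition of the box-ball system,
Forum Math. Sigma \textbf{9} e60 (2021).

\bibitem{FOY00}
K. Fukuda, M. Okado, and Y. Yamada,
Energy functions in box ball systems,
Int. J. Mod. Phys. A \textbf{15} 1379--1392 (2000).

\bibitem{HHI+01}
G. Hatayama, K. Hikami, R. Inoue, A. Kuniba, T. Takagi, and T. Tokihiro,
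The $A_{M}^{(1)}$ automata related to crystals of symmetric tensors,
J. Math. Phys. \textbf{42} 274--308 (2001).

\bibitem{Hir21}
T. Hiroshima,
An explicit algorithm of rigged configuration bijection for the adjoint crystal of type $G_{2}^{(1)}$,
arXiv preprint (2021).

\bibitem{HD24}
F. H\"ubner and B. Doyon,
Existence and uniqueness of solutions to the generalized hydrodynamics equation,
arXiv preprint (2024).

\bibitem{KKR86}
S. Kerov, A. Kirillov, and N. Reshetikhin,
Combinatorics, the Bethe ansatz and representations of the symmetric group,
J. Sov. Math. \textbf{41} 916--924 (1988).

\bibitem{KSS02}
A. Kirillov, A. Schilling, and M. Shimozono,
A bijection between Littlewood-Richardson tableaux and rigged configurations,
Selecta Math. (N. S.) \textbf{8} 67--135 (2002).

\bibitem{KLO18}
A. Kuniba, H. Lyu, and M. Okado,
Randomized box-ball systems, limit shape of rigged configurations and thermodynamic Bethe ansatz,
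Nucl. Phys. B \textbf{937} 240--271 (2018).

\bibitem{KMP20}
A. Kuniba, G. Misguich, and V. Pasquier,
Generalized hydrodynamics in box-ball system,
J. Phys. A \textbf{53} 404001 (2020).

\bibitem{KMP21}
A. Kuniba, G. Misguich, and V. Pasquier,
Generalized hydrodynamics in complete box-ball system for $U_{q}(\widehat{sl}_{n})$,
SciPost Phys. \textbf{10} 095 (2021).

\bibitem{KOS+06}
A. Kuniba, M. Okado, R. Sakamoto, T. Takagi, and Y. Yamada,
Crystal interpretation of Kerov-Kirillov-Reshetikhin bijection,
Nucl. Phys. B \textbf{740} 299--327 (2006).

\bibitem{KSY07}
A. Kuniba, R. Sakamoto, and Y. Yamada,
Tau functions in combinatorial Bethe ansatz,
Nucl. Phys. B \textbf{786} 207--266 (2007).

\bibitem{MSSS24}
M. Mucciconi, M. Sasada, T. Sasamoto, and H. Suda,
Relationships between two linearizations of the box-ball system: Kerov-Kirillov-Reshetikhin bijection and slot configuration,
Forum Math. Sigma \textbf{12} e55 (2024).

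\bibitem{OSS03}
M. Okado, A. Schilling, and M. Shimozono,
A crystal to rigged configuration bijection for nonexceptional affine algebras,
In ``Algebraic combinatorics and quantum groups,'' World Sci. Publ. 85--124 (2003).

\bibitem{OSS18}
M. Okado, A. Schilling, and T. Scrimshaw,
Rigged configuration bijection and proof of the $X=M$ conjecture for nonexceptional affine types,
J. Algebra \textbf{516} 1--37 (2018).

\bibitem{Sak09}
R. Sakamoto,
Kirillov-Schilling-Shimozono bijection as energy functions of crystals,
Int. Math. Res. Not. \textbf{2009} 579--614 (2009).

\bibitem{Sch07}
A. Schilling,
$X=M$ theorem: fermionic formulas and rigged configurations under review,
MSJ Memoirs \textbf{17} 75--104 (2007), arXiv:math/0512161.

\bibitem{Shi02}
M. Shimozono,
Affine type A crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties,
J. Algebraic Combin. \textbf{15} 151--187 (2002).

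\bibitem{TS90}
D. Takahashi and J. Satsuma,
A soliton cellular automaton,
J. Phys. Soc. Japan \textbf{59} 3514--3519 (1990).

\end{thebibliography}
\end{document}
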